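\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\overline{M}_4}
\newcommand{\SM}{\overline{\mathcal M}_4}
\newcommand{\Mhs}{\overline{M}_4^{hs}}
\newcommand{\SMhs}{\overline{\mathcal M}_4^{hs}}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[Genus two tails and the canonical quadric]{The contraction of genus two tails in genus four via the canonical quadric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14H10; Secondary 14E30, 14D06}
\keywords{log canonical model, h-stable curve, Weierstrass tail, slope inequality}

\begin{abstract}
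We give a short proof of a theorem of Hyeon and Lee: the moduli space $\Mhs$ of h-semistable curves is the log canonical model $\M(\alpha)$ for all $\alpha\in(2/3,7/10)$, and it maps birationally onto $\M(2/3)$, with the Weierstrass genus two tails as exceptional locus. We bound the slope of a one-parameter family by using the quadric containing the canonical curve or, when there is a tail, the order of vanishing of a differential at the node. Beyond the construction of $\Mhs$, no geometric invariant theory is needed.
\end{abstract}

\maketitle

\section{Introduction}

The log minimal model program for the moduli space of stable curves of genus four is the study of the varieties
\[
\M(\alpha)=\Proj\bigoplus_{n\ge0}\Gamma\bigl(\SM,\,n(K_{\SM}+\alpha\delta)\bigr),\qquad \alpha\in\mathbb Q\cap[0,1],
\]
where $n$ is sufficiently divisible. Hassett and Hyeon \cite{HH1,HH2} found a divisorial contraction at $\alpha=9/11$ and a flip at $\alpha=7/10$:
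\[
\M\longrightarrow\M(9/11)\longrightarrow\M(7/10)\longleftarrow\M(7/10-\epsilon)\simeq\Mhs .
\]
The last space parametrizes h-semistable curves. This paper gives a new proof of the next step, which is due to Hyeon and Lee \cite[Theorem~1.1]{HL}.

\begin{theorem}\label{T:main}
\begin{enumerate}
\item For every rational $\alpha\in(2/3,7/10)$ we have $\M(\alpha)\simeq\Mhs$.
\item The divisor $K_{\Mhs}+\frac23\delta$ defines a birational morphism $\Xi:\Mhs\to\M(2/3)$, whose exceptional locus consists exactly of the curves with a Weierstrass genus two tail.
\end{enumerate}
\end{theorem}

If $C=C_1\cup_pC_2$ is the union of two curves of genus two meeting in a single node, each $C_i$ is called a \emph{genus two tail}. It is a \emph{Weierstrass tail} if it is a double cover of $\bP^1$ ramified at $p$.

In terms of the usual tautological classes, $K+\frac23\delta=\frac13(4\kappa-9\lambda)$. So the problem is to prove $\kappa\ge\frac94\lambda$ for one-parameter families, and to decide when equality holds. The Hodge class $\lambda$ is not nef on $\Mhs$, but the polarization of $\Mhs$ disposes of the families with $\lambda\le0$. If $\lambda>0$ and the general fibre has no tail, we prove $\kappa\ge3\lambda$ by looking at the quadric that contains its canonical image. For tails, the inequality comes from a single map of line bundles.

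The proof in \cite{HL} also starts from the polarization of $\Mhs$ and ends with the basepoint-free theorem, and we keep that outline. In between, it uses the classification of Chow semistable canonical curves \cite{CMJL}, the log canonical models of the hyperelliptic locus \cite{HL3}, Rulla's flip of $\overline M_{2,1}$ \cite{Rulla}, and a new GIT quotient of pointed curves. None of these is used here. Alper, Fedorchuk, Smyth and van der Wyck later constructed the whole second flip, in every genus and without GIT quotients \cite{AFSW,AFS}. Their much more general positivity theorem is proved by normalizing all the singularities of the general fibre, which reduces it to a more elaborate inequality for generically smooth pointed families. In genus four it will be enough to blow up at most two sections. The program in genus four has since been completed by Ascher, DeVleming, Liu and Wang \cite{ADLW}. Slope inequalities also appear in the recent work of Tasin and Viviani \cite{TV}, for families whose general fibre is at worst nodal.

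Several of our ingredients have earlier sources. For generically smooth families, $\kappa\ge3\lambda$ is the inequality of Xiao \cite{Xiao} and Cornalba--Harris \cite{CH}. The use of the relative quadric, with the resulting bounds $7/2$ and $24/7$, goes back to work of Chen \cite{Chen} and Konno \cite{Konno} on such families. For the non-hyperelliptic families considered here, $\kappa\ge3\lambda$ could also be deduced from \cite{CMJL}, so what we contribute is the direct proof. Lemma~\ref{L:blowup} is a variant of the normalization along a section in \cite{AFS}, Lemma~\ref{L:rnc} is an elementary instance of the Cornalba--Harris inequality, and \S\ref{S:tails} contains the standard computation of the class of the Weierstrass divisor (cf.\ \cite{Cu}). We prove all of these in the form needed.

We work over $\mathbb C$, which covers every algebraically closed field of characteristic zero. Curves are reduced and projective, and genus means arithmetic genus.

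\section{h-stable curves and their families}

Following \cite[\S2.1]{HH2}, a connected curve $C$ is \emph{h-semistable} if
\begin{enumerate}
\item its singularities are nodes, cusps or tacnodes, that is, $y^2=x^k$ with $k=2,3,4$;
\item $\omega_C$ is ample;
\item every connected genus one subcurve meets its complement in at least two distinct points;
\item it has no elliptic chain.
\end{enumerate}
An elliptic chain is a string of connected genus one subcurves, consecutive ones meeting in a tacnode, whose two ends are attached by nodes to the rest of $C$ or to each other. The two examples that matter to us are a genus one subcurve attached by two nodes, and a union of two genus one curves meeting in a tacnode and a node. In genus four, every h-semistable curve is \emph{h-stable} (its bicanonical Hilbert point is GIT stable), and we use the shorter word. The construction of $\Mhs$ gives the following.

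\begin{theorem}[{\cite[\S2.4, Corollary~6.3, Theorem~9.1]{HH2}}]\label{T:HH}
The h-stable curves of genus four form an open substack $\SMhs$ of the stack of curves. It is an irreducible, smooth and proper Deligne--Mumford stack, in which the curves with a cusp or a tacnode have codimension at least two. Its coarse space $\Mhs$ is projective. If $\delta$ is the divisor of singular curves and
\[
L_\alpha=K_{\SMhs}+\alpha\delta,
\]
then $L_{7/10-\epsilon}$ descends to an ample $\mathbb Q$-divisor on $\Mhs$ for all small rational $\epsilon>0$.
\end{theorem}

\subsection{Subcurves and the canonical map}
A \emph{splitting} $C=A\cup A'$ is a decomposition into two nonempty subcurves with no common component. Let $w$ be the length of $A\cap A'$, to which a node contributes $1$ and a tacnode $2$. By adjunction,
\[
\deg A:=\deg\omega_C|_A=2p_a(A)-2+w .
\]
The curve $C$ is \emph{3-connected} if $w\ge3$ for every splitting. For such curves the classical dichotomy holds.

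\begin{theorem}[{\cite[Lemma~3.5, Theorem~3.6]{CFHR}}]\label{T:CFHR}
Let $C$ be a 3-connected curve of genus $g\ge2$ with planar singularities. Either $\omega_C$ is very ample, or $C$ is a finite double cover of $\bP^1$. In the second case the canonical map is this cover followed by the embedding of $\bP^1$ as a rational normal curve in $\bP^{g-1}$.
\end{theorem}

\begin{lemma}\label{L:split}
Let $C=A\cup A'$ be a splitting of an h-stable curve of genus four with $w\le2$. Then $w=1$, and $A$ and $A'$ are 3-connected curves of genus two.
\end{lemma}

\begin{proof}
By conditions (2)--(4), a connected subcurve that meets its complement in length at most two has genus at least two. This applies to every connected component of $A$ and of $A'$. Hence $6=\deg A+\deg A'\ge2(2+w)$. So $w=1$, and $A$ and $A'$ are connected, of genus two and of degree three.

Now let $A=D\cup D'$ be a splitting, with the point $A\cap A'$ on $D'$. Since $\deg D<3$, what we have just proved shows that $D$ meets $D'\cup A'$ in length at least three. As $D$ misses $A'$, the curve $A$ is 3-connected. The same holds for $A'$.
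\end{proof}

\subsection{Divisors on the moduli space}
Let $\mathcal U$ be the stack of nodal h-stable curves. It is open in both $\SM$ and $\SMhs$, and its complement in $\SMhs$ has codimension at least two. For the universal curve $f$, put $\lambda=c_1(f_*\omega)$ and $\kappa=c_1(f_*\omega^{\otimes2})-\lambda$. The relations $\delta=12\lambda-\kappa$ and $K=13\lambda-2\delta$ \cite[\S2]{HM} extend from $\mathcal U$ to $\SMhs$, so
\begin{equation}\label{E:L}
L_\alpha=(2-\alpha)\kappa-(11-12\alpha)\lambda,\qquad 3L_{2/3}=4\kappa-9\lambda .
\end{equation}
Curves with nontrivial automorphisms have codimension at least two in $\mathcal U$ \cite[\S2]{HM}, so $K_{\Mhs}$ pulls back to $K_{\SMhs}$. The variety $\Mhs$ has quotient singularities, and is therefore klt. We use the same letters for $\mathbb Q$-divisors on the stack and on the coarse space.

\begin{lemma}\label{L:ring}
For $\alpha\le9/11$ we have $\M(\alpha)\simeq\Proj\bigoplus_n\Gamma(\Mhs,nL_\alpha)$.
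\end{lemma}

\begin{proof}
By normality, $\Gamma(\Mhs,nL_\alpha)=\Gamma(\mathcal U,nL_\alpha)$. We must show that each such section $s$ extends from $\mathcal U$ to a section of $n(K_{\SM}+\alpha\delta)$ on $\SM$. By \cite[Theorem~1.1, Lemma~4.1]{HH1}, replacing elliptic tails by cusps defines a morphism $\mathcal T$ from $\SM$ to the stack of pseudostable curves. It is the identity on $\mathcal U$, and
\[
K_{\SM}+\alpha\delta=\mathcal T^*(K+\alpha\delta)+(9-11\alpha)\delta_1 .
\]
The open set where $\mathcal T(C)$ is h-stable contains the smooth curves and the generic point of every boundary divisor. Since $9-11\alpha\ge0$, the section $\mathcal T^*s$ extends $s$ to this open set. Its complement has codimension at least two, so $s$ extends to $\SM$.
\end{proof}

\subsection{One-parameter families}
A \emph{family} is a flat projective morphism $f:X\to B$ to a smooth connected curve, whose fibres are connected curves with at worst nodes, cusps and tacnodes. The surface $X$ may be reducible or non-normal; we only intersect Cartier divisors on it. We write $\omega_X$ for the \emph{relative} dualizing sheaf, and put
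\[
E_X=f_*\omega_X,\qquad\lambda_X=\deg E_X,\qquad\kappa_X=\omega_X^2 ,
\]
dropping the subscript when $X$ is understood. A finite base change multiplies $\lambda_X$ and $\kappa_X$ by its degree, and we make such base changes freely.

An \emph{h-stable family} is one whose fibres are h-stable of genus four. For these, Riemann--Roch gives $\deg f_*\omega_X^{\otimes2}=\kappa_X+\lambda_X$, so $\kappa_X$ and $\lambda_X$ are the degrees of the classes $\kappa$ and $\lambda$ on $B$. In particular both vanish if the family is \emph{isotrivial}, that is, if its general fibres are isomorphic. Every irreducible curve in $\Mhs$ is the image of the base of a non-isotrivial h-stable family.

\begin{lemma}\label{L:neg}
A non-isotrivial h-stable family with $\lambda\le0$ satisfies $4\kappa>9\lambda$.
\end{lemma}

\begin{proof}
By \eqref{E:L}, the ample class $L_{7/10-\epsilon}$ is a positive multiple of $\kappa-s\lambda$ with $s<9/4$. Hence $\kappa>s\lambda\ge\frac94\lambda$.
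\end{proof}

The main estimate is the following. It is proved in \S\ref{S:slope}.

\begin{theorem}\label{T:slope}
An h-stable family with 3-connected general fibre and $\lambda\ge0$ satisfies $\kappa\ge3\lambda$.
\end{theorem}

\subsection{Blowing up a section of singular points}
Let $X\to B$ be a family, and let $\sigma$ be a section such that $\sigma(b)$ is a singular point of $X_b$ for general $b$, hence for all $b$. Let $\nu:X'\to X$ be the blow-up of $\sigma(B)$, with exceptional divisor $Z$.

\begin{lemma}\label{L:blowup}
The surface $X'$ is flat over $B$, and $X'_b$ is the blow-up of $X_b$ at $\sigma(b)$. Put $v=\deg\sigma^*\omega_X$ and $v'=\frac12\,\omega_{X'}\cdot Z$.
\begin{enumerate}
\item We have $\nu^*\omega_X=\omega_{X'}(Z)$ and $E_{X'}=\ker(E_X\to\sigma^*\omega_X)$.
\item The point $\sigma(b)$ is a separating node either for all $b$ or for no $b$. In the second case $X'$ is a family, and
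\[
\lambda_X=\lambda_{X'}+v,\qquad\kappa_X=\kappa_{X'}+2v+2v' .
\]
\item At least one of $v$ and $v'$ is nonnegative. If the general $\sigma(b)$ is a node, then $v\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y^2=x^k$ be the singularity of the general fibre along $\sigma$. Near any point of $\sigma(B)$, Weierstrass preparation, completion of the square and a translation of $x$ give
\[
X:\ y^2=x^kq(x,t),\qquad\sigma(B):\ x=y=0 ,
\]
where $t$ is a parameter on $B$, and neither $q(0,t)$ nor $q(x,0)$ is identically zero. Then $X'$ is $y_1^2=x^{k-2}q(x,t)$, where $y=xy_1$, and $Z=\{x=0\}$ is finite and flat of degree two over $B$. This proves the first sentence. The sheaves $\omega_X$ and $\omega_{X'}$ are generated by $dx/y$ and $dx/y_1=x\,dx/y$, and $x\cO_{X'}=(x,y)\cO_X$. This proves (1), both on $X$ and on each fibre.

Since $X'\to B$ is flat and proper with reduced fibres, the number of connected components of $X'_b$ is constant. It is two if $\sigma(b)$ is a separating node, and one otherwise. In the second case $h^0(\omega_{X'_b})=h^0(\omega_{X_b})-1$ for every $b$, so $E_X\to\sigma^*\omega_X$ is onto. This gives the formula for $\lambda_X$. The formula for $\kappa_X$ follows from (1) and $\nu^*\omega_X\cdot Z=2v$.

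For (3), consider the line bundle $P=\nu^*\omega_X^{\otimes(4-k)}\otimes\omega_{X'}^{\otimes(k-2)}$, locally generated by $x^{k-2}(dx/y)^2$. The identity
\[
(dx/x)^2=q\cdot x^{k-2}(dx/y)^2
\]
shows that $(dx/x)^2$ is a regular local section of $P$ with isolated zeros on $Z$. Its value at a general point of $Z$ does not depend on the coordinates. Indeed, another choice multiplies $x$ by a unit on $X'$, and this does not change the polar part of $dx/x$ on any branch of the fibre. So these local sections glue to a section of $P|_{Z_{\mathrm{red}}}$ with finitely many zeros. Hence
\[
0\le\tfrac12P\cdot Z=(4-k)v+(k-2)v' ,
\]
and (3) follows because $k\in\{2,3,4\}$.
\end{proof}

\section{Construction of the contraction $\Xi$}

By Lemma~\ref{L:split}, an h-stable curve of genus four is either 3-connected or lies in the locus $\Delta_2$ of curves with a genus two tail. We show that
\begin{itemize}
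\item[(i)] $L_{2/3}$ is positive on every curve not contained in $\Delta_2$;
\item[(ii)] $L_{2/3}$ is nonnegative on every curve in $\Delta_2$, and is zero exactly when the only tails that vary are Weierstrass tails.
\end{itemize}

\subsection{$L_{2/3}$ is positive away from $\Delta_2$}
Take a non-isotrivial h-stable family with 3-connected general fibre. If $\lambda\le0$, then $4\kappa-9\lambda>0$ by Lemma~\ref{L:neg}. If $\lambda>0$, then $4\kappa-9\lambda\ge3\lambda>0$ by Theorem~\ref{T:slope}. This proves (i).

\subsection{$L_{2/3}$ is nef on $\Delta_2$}\label{S:tails}
Let $X\to B$ be an h-stable family whose general fibre has a separating node. After a base change, Lemma~\ref{L:blowup} shows that $X$ is the union of two families $X_1$ and $X_2$, glued along sections $p_1$ and $p_2$ of smooth points, and that $E_X=E_{X_1}\oplus E_{X_2}$. Put $\lambda_i=\lambda_{X_i}$ and $\psi_i=\omega_{X_i}\cdot p_i=-p_i^2$.

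By Lemma~\ref{L:split}, \emph{every} fibre of $X_i$ is 3-connected of genus two. By Theorem~\ref{T:CFHR}, $\omega_{X_i}$ is then the pullback of $\cO(1)$ under a finite double cover $X_i\to\bP(E_{X_i})$. Hence $\omega_{X_i}^2=2\lambda_i$, and
\begin{equation}\label{E:tails}
\lambda=\lambda_1+\lambda_2,\qquad
\kappa=\sum_i(\omega_{X_i}+p_i)^2=2\lambda+\psi_1+\psi_2 .
\end{equation}
Thus $4\kappa-9\lambda=(4\psi_1-\lambda_1)+(4\psi_2-\lambda_2)$, and (ii) follows from the next statement.

\begin{proposition}\label{P:tails}
We have $4\psi_i\ge\lambda_i$. Equality holds if and only if the pointed family $(X_i,p_i)$ is isotrivial or all its fibres are Weierstrass tails.
\end{proposition}

\begin{proof}
Write $\Psi=p_i^*\omega_{X_i}$. The kernel $G$ of the surjection $E_{X_i}\to\Psi$ is a line bundle of degree $\lambda_i-\psi_i$. Its fibre at $b$ is spanned by a differential whose divisor is the fibre of the double cover through $p_i(b)$. This differential vanishes at $p_i(b)$ to order exactly two if the tail is Weierstrass, and to order exactly one otherwise. If all the tails are Weierstrass, its second derivative gives an isomorphism $G\simeq\Psi^{\otimes3}$, so $\lambda_i=4\psi_i$. If not, its first derivative gives a nonzero map $G\to\Psi^{\otimes2}$, so $\lambda_i\le3\psi_i$.

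In the second case, replace the other half of $X$ by a constant smooth pointed curve of genus two. The new fibres are h-stable, because all their connected genus one subcurves and elliptic chains lie in $X_i$. By \eqref{E:tails}, the new family has $\lambda=\lambda_i$ and $4\kappa-9\lambda=4\psi_i-\lambda_i$. It is isotrivial exactly when $(X_i,p_i)$ is, and then $4\psi_i-\lambda_i=0$. Suppose it is not isotrivial. If $\lambda_i\le0$, then $4\psi_i>\lambda_i$ by Lemma~\ref{L:neg}. If $\lambda_i>0$, then $4\psi_i\ge\frac43\lambda_i>\lambda_i$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}
By (i) and (ii), $L_{2/3}$ is nef. Given $\alpha\in(2/3,7/10)$, choose $\beta\in(\alpha,7/10)$ with $L_\beta$ ample. Then $L_\alpha$ is a positive combination of $L_{2/3}$ and $L_\beta$, so it is ample. Part (1) now follows from Lemma~\ref{L:ring}.

The basepoint-free theorem \cite[Theorem~3.3]{KM} says that a nef $\mathbb Q$-Cartier divisor $D$ on a projective klt variety is semiample if $aD-K$ is nef and big for some $a>0$. It applies to $L_{2/3}$, because
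\[
\frac{3\beta}{3\beta-2}\,L_{2/3}-K_{\Mhs}=\frac{2}{3\beta-2}\,L_\beta
\]
is ample. By Lemma~\ref{L:ring} we obtain a morphism $\Xi:\Mhs\to\M(2/3)$ with $\Xi_*\cO=\cO$. It contracts exactly the curves on which $L_{2/3}$ has degree zero, and by Zariski's main theorem it is an open embedding away from their union. By (i) and (ii), every point of such a curve has a Weierstrass tail. In particular, $\Xi$ is birational.

Conversely, let $C=C_1\cup_pC_2$ be h-stable, with $C_1$ a Weierstrass tail. Then $C_1$ has an equation $y^2=q(x)$, where $q$ is a monic quintic and $p$ lies at infinity. Move $q$ along a general line of monic quintics through it, keeping $(C_2,p)$ fixed. The closure of the resulting locus in $\Mhs$ is a curve through $[C]$, and by (ii) it is contracted. This proves part (2). \qed

\begin{remark}
The exceptional locus has dimension $3+4=7$, so $\Xi$ is a small contraction. On a contracted curve $L_{2/3}$ is zero and $L_\beta$ is positive, so $L_\alpha$ is not nef for any $\alpha<2/3$.
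\end{remark}

\section{The slope of a family of 3-connected curves}\label{S:slope}

It remains to prove Theorem~\ref{T:slope}. The proof needs one lemma on rational normal curves and one on the canonical quadric.

\subsection{Maps onto rational normal curves}

\begin{lemma}\label{L:rnc}
Let $X\to B$ be a family of genus $g\ge2$ such that $\omega_X$ is nef on every fibre. Let $F\subset E_X$ be a subbundle of rank $r+1\ge2$ that has no base point on the general fibre and maps it onto a rational normal curve in $\bP^r$. Then
\[
\kappa_X\ge\frac{4g-4}{r+1}\deg F .
\]
\end{lemma}

\begin{proof}
Let $T\subset\bP(F)$ be the surface swept out by the rational normal curves, and let $h$ denote $\cO_{\bP(F)}(1)$ and its pullbacks. On the blow-up $Y\to X$ of the base ideal of $F$ we have $\omega_X=h+R$, where $R$ is effective and supported in fibres. Both $\omega_X$ and $h$ are nef on fibres, so
\[
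\kappa_X=h^2\cdot Y+(\omega_X+h)\cdot R\ \ge\ h^2\cdot Y=\frac{2g-2}{r}\,h^2\cdot T .
\]
It therefore suffices to show that $\deg F\le\frac{r+1}{2r}h^2$ on a resolution $S$ of $T$.

The surface $\pi:S\to B$ is obtained from a $\bP^1$-bundle by successive blow-ups of points. Let $e_j$ be the total transforms of the exceptional curves, and write
\[
h=h_0-\sum m_je_j,\qquad K_{S/B}=K_0+\sum e_j ,
\]
where $h_0$ and $K_0$ come from the $\bP^1$-bundle. Since $e_j$ is an effective part of a fibre, $m_j=h\cdot e_j$ lies between $0$ and $r$. The class $2h_0+rK_0$ is numerically a multiple of a fibre, so it has square zero. As $K_0^2=0$, this gives $h_0\cdot(h_0+rK_0)=0$. Hence
\[
h\cdot(h+rK_{S/B})=\sum m_j(r-m_j)\ge0 .
\]
Finally, $R^1\pi_*h=0$, because $h$ is a quotient of $\pi^*F$ and $R^1\pi_*\cO_S=0$. Since $F$ is a subsheaf of $\pi_*h$ of the same rank, Riemann--Roch gives
\[
\deg F\le\deg\pi_*h=\tfrac12\,h\cdot(h-K_{S/B})\le\frac{r+1}{2r}\,h^2 .\qedhere
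\]
\end{proof}

\subsection{The canonical quadric}

\begin{lemma}\label{L:quadric}
Let $C\subset\bP^3$ be a canonically embedded, 3-connected, h-stable curve of genus four. Then $C$ lies on a unique quadric. If the rank of the quadric is less than three, then it is two, and $C$ is a union of two plane cubics meeting in three nodes.
\end{lemma}

\begin{proof}
Suppose that a plane contains some components of $C$. Let $A'$ be their union and $A$ the union of the others, which is nonempty since $C$ spans $\bP^3$. The plane cuts out on $A$ a divisor containing $A\cap A'$, so $\deg A\ge w\ge3$. Thus the components in any one plane have total degree at most three.

A quadric through $C$ exists because $h^0(\omega_C^{\otimes2})=9$. The intersection of two distinct quadrics is either a quartic curve or is supported on the union of a plane and a line. Neither can contain the sextic $C$. If the rank is less than three, then $C$ lies in two planes, so it splits into two cubics in distinct planes, and $w=3$. A tacnode and a node would make $C$ an elliptic chain, so the cubics meet in three nodes.
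\end{proof}

\subsection{Proof of Theorem~\ref{T:slope}}
Let $C$ be a general fibre of $f:X\to B$. If $C$ is a double cover of $\bP^1$, Lemma~\ref{L:rnc} with $F=E$ gives $\kappa\ge3\lambda$. By Theorem~\ref{T:CFHR} we may therefore assume that $\omega_C$ is very ample.

By Lemma~\ref{L:quadric}, the kernel $N$ of $\Sym^2E\to f_*\omega^{\otimes2}$ is a line bundle. The two bundles have ranks $10$ and $9$, so the map is generically onto, and
\[
\kappa+\lambda\ge5\lambda-\deg N .
\]
Let $\rho$ be the rank of the quadric $Q\supset C$. Let $F\subset E$ be the subbundle of rank $\rho$ whose general fibre consists of the linear forms vanishing on the singular locus of $Q$. Then $N\subset\Sym^2F$, and the discriminant is a nonzero map $N^{\otimes\rho}\to(\det F)^{\otimes2}$. Therefore
\begin{equation}\label{E:quadric}
\kappa\ge4\lambda-\frac2\rho\deg F .
\end{equation}

\emph{Rank four.} Here $F=E$, so $\kappa\ge\frac72\lambda\ge3\lambda$.

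\emph{Rank two.} The singular line of $Q$ is spanned by two of the three nodes in Lemma~\ref{L:quadric}. After a base change these two nodes are sections. Blow them up in turn; the third node keeps the fibres connected. By Lemma~\ref{L:blowup}, the Hodge bundle of the resulting family is $F$, and neither step increases $\lambda$. So $\deg F\le\lambda$, and \eqref{E:quadric} gives $\kappa\ge3\lambda$.

\emph{Rank three, vertex not on $C$.} The bundle $F$ defines the projection from the vertex, which maps $C$ onto a smooth conic. Lemma~\ref{L:rnc} gives $\kappa\ge4\deg F$. Together with \eqref{E:quadric}, this yields $\kappa\ge\frac{24}7\lambda\ge3\lambda$.

\emph{Rank three, vertex $p$ on $C$.} Since $\omega_C$ is very ample, $F$ generates $\mathfrak m_p\omega_C$. If $p$ were a smooth point, the line bundle $\omega_C(-p)$ would be the pullback of $\cO(1)$ from a conic, which is impossible because its degree is odd. So the vertices form a section $\sigma$ of non-separating singular points. Blow it up. By Lemma~\ref{L:blowup} we get a family $X'$ of genus three with $E_{X'}=F$ and $\deg F=\lambda-v$. The bundle $F$ has no base point on the general fibre of $X'$, and maps it onto a smooth conic.

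The sheaf $\omega_{X'}$ is nef on every fibre. Indeed, its degree on the strict transform of a component $A$ of $X_b$ is $\deg A-\mult_{\sigma(b)}A$. This can be negative only if $A$ is singular and of degree one. Then $A$ has genus one and meets its complement in a single point, which h-stability excludes. So Lemma~\ref{L:rnc} gives $\kappa_{X'}\ge\frac83(\lambda-v)$. Now \eqref{E:quadric} and Lemma~\ref{L:blowup}(2) give, respectively,
\[
\kappa\ge\tfrac{10}3\lambda+\tfrac23v,\qquad\kappa\ge\tfrac83\lambda-\tfrac23v+2v' .
\]
If $v\ge0$, the first inequality gives $\kappa\ge3\lambda$. Otherwise $v'\ge0$ by Lemma~\ref{L:blowup}(3), and the average of the two gives $\kappa\ge3\lambda+v'\ge3\lambda$. \qed

\begin{thebibliography}{CFHR99}

\bibitem[ADLW25]{ADLW}
K.~Ascher, K.~DeVleming, Y.~Liu, and X.~Wang.
\newblock Hassett--Keel program in genus four.
\newblock arXiv:2504.20312.

\bibitem[AFS17]{AFS}
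J.~Alper, M.~Fedorchuk, and D.~I. Smyth.
\newblock Second flip in the Hassett--Keel program: projectivity.
\newblock {\em Int. Math. Res. Not.}, (24):7375--7419, 2017.

\bibitem[AFSW13]{AFSW}
J.~Alper, M.~Fedorchuk, D.~I. Smyth, and F.~van der Wyck.
\newblock Log minimal model program for the moduli space of stable curves: the second flip.
\newblock arXiv:1308.1148.

\bibitem[CFHR99]{CFHR}
F.~Catanese, M.~Franciosi, K.~Hulek, and M.~Reid.
\newblock Embeddings of curves and surfaces.
\newblock {\em Nagoya Math. J.}, 154:185--220, 1999.

\bibitem[CH88]{CH}
M.~Cornalba and J.~Harris.
\newblock Divisor classes associated to families of stable varieties, with applications to the moduli space of curves.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 21:455--475, 1988.

\bibitem[Che93]{Chen}
Z.~Chen.
\newblock On the lower bound of the slope of a non-hyperelliptic fibration of genus 4.
\newblock {\em Internat. J. Math.}, 4:367--378, 1993.

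\bibitem[CMJL12]{CMJL}
S.~Casalaina-Martin, D.~Jensen, and R.~Laza.
\newblock The geometry of the ball quotient model of the moduli space of genus four curves.
\newblock {\em Contemp. Math.}, 564:107--136, 2012.

\bibitem[Cuk89]{Cu}
F.~Cukierman.
\newblock Families of Weierstrass points.
\newblock {\em Duke Math. J.}, 58:317--346, 1989.

\bibitem[HH09]{HH1}
B.~Hassett and D.~Hyeon.
\newblock Log canonical models for the moduli space of curves: the first divisorial contraction.
\newblock {\em Trans. Amer. Math. Soc.}, 361:4471--4489, 2009.

\bibitem[HH13]{HH2}
B.~Hassett and D.~Hyeon.
\newblock Log minimal model program for the moduli space of stable curves: the first flip.
\newblock {\em Ann. of Math. (2)}, 177:911--968, 2013. Numbering as in arXiv:0806.3444.

\bibitem[HL10]{HL3}
D.~Hyeon and Y.~Lee.
\newblock A new look at the moduli space of stable hyperelliptic curves.
\newblock {\em Math. Z.}, 264:317--326, 2010.

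\bibitem[HL14]{HL}
D.~Hyeon and Y.~Lee.
\newblock A birational contraction of genus two tails in the moduli space of genus four curves I.
\newblock {\em Int. Math. Res. Not.}, 2014. arXiv:1003.3973.

\bibitem[HM82]{HM}
J.~Harris and D.~Mumford.
\newblock On the Kodaira dimension of the moduli space of curves.
\newblock {\em Invent. Math.}, 67:23--88, 1982.

\bibitem[KM98]{KM}
J.~Koll\'ar and S.~Mori.
\newblock {\em Birational geometry of algebraic varieties}.
\newblock Cambridge University Press, 1998.

\bibitem[Kon93]{Konno}
K.~Konno.
\newblock Non-hyperelliptic fibrations of small genus and certain irregular canonical surfaces.
\newblock {\em Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 20:575--595, 1993.

\bibitem[Rul01]{Rulla}
W.~Rulla.
\newblock The birational geometry of $\overline M_3$ and $\overline M_{2,1}$.
\newblock Ph.D. thesis, University of Texas at Austin, 2001.

\bibitem[TV26]{TV}
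L.~Tasin and F.~Viviani.
\newblock The Hassett--Keel program via $\Theta$-stability.
\newblock arXiv:2608.14099.

\bibitem[Xia87]{Xiao}
G.~Xiao.
\newblock Fibered algebraic surfaces with low slope.
\newblock {\em Math. Ann.}, 276:449--466, 1987.

\end{thebibliography}

\end{document}
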